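# A short proof of the structure theorems for derivations of the algebras $A_h$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_h=F\langle x,y\rangle/(yx-xy-h)$, where $F$ is a field and $0\ne h\in F[x]$. Benkart, Lopes and Ondrus determined the derivations of $A_h$, the Lie structure of $HH^1(A_h)$ in characteristic $0$, and its structure over the center in characteristic $p$. We give short, self-contained proofs of these theorems for every $F$ and $h$. In characteristic $0$ the derived algebra of $HH^1(A_h)$ is $g^{-1}A_h/A_h$, where $g=\gcd(h,h')$, and its Witt quotient is its action on a commutative quotient of $A_h$.

## 1. Introduction

### Notation

Put $R=F[x]$ and $\delta=h\,d/dx$. Let $Q=F(x)[\partial]$ be the ring of differential operators with rational coefficients, so that $[\partial,f]=f'$. It contains the Weyl algebra $A_1=R[\partial]$. We identify $A=A_h$ with the subalgebra generated by $x$ and $y=\partial h$. This is legitimate because the powers of $y$ span $A_h$ over $R$ and $(\partial h)^n$ has order $n$. Our $y,\partial$ are the $\hat y,y$ of [BLO].

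Write $H=HH^1(A)=\operatorname{Der}A/\operatorname{Inn}A$ and $\operatorname{ad}b=[b,\cdot\,]$. We use the same symbol for a derivation and its class in $H$. If $c\in A$ commutes with $x$, the defining relation shows that there is a derivation $D_c$ with $D_c(x)=0$ and $D_c(y)=c$. For a set $X$ of such elements, put $D_X=\{D_c:c\in X\}$.

Let $g=\gcd(h,h')$, scaled so that $\pi=h/g$ is monic. Put $a_n=\pi h^{n-1}\partial^n\in Q$ for $n\ge0$.

### The theorems

**Theorem A** ([BLO, Theorems 5.1, 5.7, 5.13 and Corollary 5.25(a)]). *Let $\operatorname{char}F=0$. Let $u_1,\dots,u_k$ be the monic prime factors of $h$ of multiplicity greater than $1$, let $\sigma=u_1\cdots u_k$, and let $W=\operatorname{Der}F[y]$ be the Witt algebra.*

1. $\operatorname{Der}A=\{D_r:\deg r<\deg h\}\oplus\operatorname{span}\{\operatorname{ad}(ra_n):n\ge1,\ \deg r<\deg g\}\oplus\operatorname{Inn}A$, *where $r$ ranges over $R$.*
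2. $H=Z(H)\oplus[H,H]$, *and the center $Z(H)=\{D_{rg}:\deg r<\deg\pi\}$ has dimension $\deg\pi$.*
3. $\mathfrak n=\operatorname{span}\{\operatorname{ad}(ra_n):r\in\sigma R,\ n\ge0\}$ *is the unique maximal nilpotent ideal of $[H,H]$, and $Z(H)\oplus\mathfrak n$ is that of $H$.*
4. $H/\mathfrak n=Z(H)\oplus[H,H]/\mathfrak n$, *and*
$$[H,H]/\mathfrak n\cong(R/\sigma R)\otimes W\cong\bigoplus_{i=1}^k(R/u_iR)\otimes W$$
*is a direct sum of simple Lie algebras.*

In characteristic $p>0$, put $t=x^p$, $z=h^p\partial^p$ and $P=F[t]$. We shall see that the center of $A$ is $Z=P[z]$. The statement uses the following objects from [BLO].

- $\varrho$ is the monic divisor of $h$ of largest degree that lies in $P$, and $\eta=h^p/\varrho$.
- $\bar h$ is the gcd of the elements $h_i\in P$ defined by $h^{p-1}=\sum_{i=0}^{p-1}h_ix^i$.
- $\vartheta:R\to P$ is the map $r\mapsto(rh^{p-1})^{(p-1)}$, and $\Theta=\ker\vartheta$. We fix any $q\in R$ with $\vartheta(q)=\bar h$; one exists by Section 4.
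- $E$ is the derivation of $A_1$ with $E(x)=\partial^{p-1}$ and $E(\partial)=0$, and $G=zD_{h'/\varrho}-\eta E$. (In [BLO], $G$ is called $\breve F$.)
- $N=\{a\in A_1:[a,A]\subseteq A\}$.
- $f\mapsto f^{[p]}$ is the linear map of $R$ given by $x^n\mapsto\binom np x^{n-p}$.

**Theorem B** ([BLO, Theorems 6.17, 6.21, 6.29, Corollary 6.23 and Proposition 6.27], together with formula (2)). *Let $\operatorname{char}F=p>0$.*

1. *$G$ is a derivation of $A$, with*
$$G(x)=-\eta\partial^{p-1},\qquad G(y)=\eta\Big(\sum_{j=1}^{p-2}\frac{(-1)^j}{j(j+1)}h^{(j+1)}\partial^{p-j}+h^{[p]}\partial+(h')^{[p]}\Big).\tag{1}$$
2. *As $Z$-modules, $\operatorname{Der}A=ZG\oplus ZD_q\oplus(D_\Theta+\operatorname{ad}N)$. The last summand is the kernel of the restriction map $\operatorname{Res}:\operatorname{Der}A\to\operatorname{Der}Z$. The image of $\operatorname{Res}$ is free on $\operatorname{Res}G=\eta\frac{d}{dt}$ and $\operatorname{Res}D_q=\bar h\frac d{dz}$, whose bracket is $\eta\frac{d\bar h}{dt}\frac d{dz}$.*
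3. *Any vector space complement $S$ of $\delta R$ in $\Theta$ is finite-dimensional, and $D_\Theta+\operatorname{ad}N=D_S\oplus\operatorname{ad}N$.*
4. *$H=ZG\oplus ZD_q\oplus\mathcal T$, where $\mathcal T\cong\Theta/\delta R\oplus N/(A+Z(A_1))$ as a $P$-module. As a $Z$-module,*
$$\mathcal T\cong(\Theta/\delta R)[z]\oplus\big((R/gR)[z]\big)^{\oplus(p-1)}.\tag{2}$$
5. *$H$ is free over $Z$ if and only if $g\in F^*$. In that case $G,D_q$ is a basis.*

### Earlier work

Nowicki [N, Theorems 10.1 and 11.2] gave vector space decompositions of $\operatorname{Der}A$ in characteristic $0$. Baltazar, Silva and Martini [BSM] quote his decomposition and combine two of its terms into one element of $g^{-1}A$. Kordon and Lambre [KL] compute the spaces $HH^\bullet(A)$ in characteristic $0$ by a spectral sequence. Suárez-Álvarez [S] computes the Lie algebra $H$ from explicit cocycles when $h$ is a power of $x$ and the characteristic is $0$. Lopes and Solotar [LS] compute $HH^2(A)$ and rely on [BLO] for $H$. To my knowledge, the original proof in [BLO] is the only one of these theorems in full generality.

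### What is new

The contribution is the proof. It uses no homological algebra and no result from the papers above. The table shows which parts of the original argument are removed or replaced.

| In [BLO] | Here |
|---|---|
| Determination of the normalizer $N$ (2.17) | Not needed |
| Classification of $\operatorname{Der}A_1$ and extension of derivations to $A_1$ (3.1, 3.8, 4.2) | Not needed |
| Bracket formulas, through six computational results (4.16–4.26) | Lemma 1: in the basis $y^n$, the higher terms visibly lie in $A$ |
| Divisibility analysis of the map $\delta_0$ (4.27, 4.28) | A derivative has no simple pole |
| Witt isomorphism built on a basis and checked on brackets (5.19) | The action of $H$ on $A/\sigma A$ |
| Torsion-freeness argument (6.28) | One partial fraction expansion |

Formula (2) is a by-product that I have not found in the literature.

Several ingredients are borrowed. The basis $h^n\partial^n$ and the objects $E,G,\vartheta$ come from [BLO]. Dividing by $g$ to produce derivations appears in [BLO] and [BSM]. The congruence that begins the proof of Lemma 2 also occurs in [LS]. Step 1 of Section 3 is the classical Hermite–Ostrogradsky reduction of rational integrals.

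The worked examples of [BLO], and its supplementary formulas for brackets with $\eta E$, are not part of these theorems and are not treated here.

## 2. Two lemmas valid over every field

Since $[y,f]=\delta(f)$ for $f\in F(x)$, we have
$$y^mf=\sum_{j=0}^m\binom mj\delta^j(f)\,y^{m-j}.\tag{3}$$
If $d\in R$ divides $h$, then $yd=dy+hd'\in dA$. Hence **$dA$ is a two-sided ideal, and $A/dA$ is the commutative polynomial ring $(R/dR)[y]$.**

Put $e_n=h^n\partial^n$. Directly from $y=\partial h$ and $[\partial,x]=1$,
$$e_{n+1}=\big(y-(n+1)h'\big)e_n,\qquad[e_n,x]=nh\,e_{n-1}.\tag{4}$$
The first identity shows that $e_n$ lies in $A$ and is monic of degree $n$ in $y$. So the $e_n$ form a basis of the left $R$-module $A$. It also shows that $e_n\equiv y^n$ modulo $gA$, whence
$$a_n=g^{-1}e_n\equiv g^{-1}y^n\pmod A.$$

Set
$$M=g^{-1}R,\qquad B=g^{-1}A=\bigoplus_{n\ge0}My^n=\bigoplus_{n\ge0}Me_n.$$
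The key fact is that **$\delta$ maps $M$ into $R$**. Indeed, differentiating $r/g=r\pi/h$ gives
$$\delta(r/g)=\pi r'+\kappa r,\qquad\text{where }\kappa=\pi'-h'/g\in R.\tag{5}$$
For $r\in R$, extend $D_r$ to $Q$ by $D_r(F(x))=0$ and $D_r(\partial)=r/h$. Then $[D_r,\operatorname{ad}b]=\operatorname{ad}D_r(b)$ for $b\in Q$.

**Lemma 1.** *For $f,v\in M$, $r\in R$ and $m,n\ge0$, the following hold modulo $A$:*
$$[fy^m,vy^n]\equiv\big(mf\delta(v)-nv\delta(f)\big)y^{m+n-1},\qquad D_r(fy^n)\equiv nrf\,y^{n-1}.\tag{6}$$
*(When the exponent is $-1$, the coefficient is zero.) In particular, $B$ is a Lie algebra, $A$ is a Lie ideal of $B$, and $\operatorname{ad}$ induces a Lie homomorphism $B/A\to H$.*

*Proof.* Expand both products in the commutator by (3). The terms with $j=0$ cancel, and those with $j=1$ are the ones displayed. For $j\ge2$ we have $\delta^j(M)\subseteq hR$. Since $Mh\subseteq R$, these terms lie in $A$.

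Since $A/hA$ is commutative, $D_r(y^n)=\sum_iy^iry^{n-1-i}$ is congruent to $nry^{n-1}$ modulo $hA$. Multiplying by $f$ gives the second formula.

Finally, $mf\delta(v)-nv\delta(f)$ always lies in $M$, and it lies in $R$ if $v\in R$. ∎

Taking $f=r/g$ and $v=s/g$ recovers the bracket formulas of [BLO, Theorem 4.15].

Now define
$$C=\bigoplus_{n=0\text{ in }F}Re_n,\qquad B_*=\bigoplus_{n\ne0\text{ in }F}Me_n.$$
By (4), $C$ is the centralizer of $x$ in $A$. In characteristic $0$ we have $C=R$. In characteristic $p$, the elements $t$, $h^p$ and $\partial^p$ are central in $Q$, so $e_{n+p}=ze_n$ and $C=R[z]$. Extend $\delta$ to $C$ by $\delta(c)=[y,c]$. Evaluating on $x$ and $y$ gives
$$\operatorname{ad}c=-D_{\delta(c)}\qquad\text{for }c\in C\text{ or }c\in M.\tag{7}$$

**Lemma 2.** *Let $D\in\operatorname{Der}A$.*

*(a) $D(x)\in\pi A$.*

*(b) There is a unique $b\in B_*$ such that $D(x)-[b,x]$ involves only those $e_n$ with $n+1=0$ in $F$. If this difference is zero, as it always is in characteristic $0$, then $D=\operatorname{ad}b+D_c$ for a unique $c\in C$.*

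*(c) For $b\in B_*$ and $c\in C$, the derivation $\operatorname{ad}b+D_c$ is inner if and only if $b\in A$ and $c\in\delta C$.*

*Proof.* (a) In the commutative ring $A/hA$,
$$h'D(x)=D(h)=[D(y),x]+[y,D(x)]=0.$$
Since $h'/g$ and $\pi=h/g$ are coprime, $\pi$ divides every coefficient of $D(x)$.

(b) By (4), $[\,\cdot\,,x]$ maps $Me_n$ bijectively onto $\pi Re_{n-1}$ when $n\ne0$ in $F$. With (a), this gives the existence and uniqueness of $b$. A derivation that kills $x$ also kills $h=[y,x]$. It therefore sends $y$ to some $c\in C$, and equals $D_c$.

(c) We have $A=(A\cap B_*)\oplus C$. Apply (7) and the uniqueness in (b). ∎

## 3. Proof of Theorem A

Here $C=R$ and $\delta R=hR$. So Lemma 2 says that
$$R/hR\ \oplus\ \bigoplus_{n\ge1}(M/R)e_n\longrightarrow H,\qquad(r,b)\mapsto D_r+\operatorname{ad}b,\tag{8}$$
is bijective. Division with remainder gives part 1.

**Step 1: splitting $H$.** We claim that
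$$\delta:M/R\to R/gR\quad\text{is bijective.}\tag{9}$$
Suppose $f\in M$ and $\delta(f)\in gR$, that is, $f'\in\pi^{-1}R$. In characteristic $0$ the polynomial $\pi$ has only simple roots in $\overline F$, so $f'$ has at most simple poles. A pole of $f$ would be a pole of $f'$ of order at least $2$. Hence $f\in R$. Thus the map is injective, and both sides have dimension $\deg g$.

By (9), the map $(r,f)\mapsto r-\delta(f)$ is a bijection $gR/hR\oplus M/R\to R/hR$. Substituting this into (8) and using (7), we obtain
$$H=\mathfrak z\oplus L,$$
where $\mathfrak z\cong gR/hR$ is the image of $D_{gR}$, and $L\cong B/A$ is the image of $\operatorname{ad}B$. We identify the Lie algebra $L$ with $B/A=\bigoplus_{n\ge0}(M/R)y^n$.

**Step 2: the center and the derived algebra.** The derivations $D_r$ with $r\in R$ commute with one another. By (6), bracketing with $D_r$ acts on $L$ as $r\,d/dy$. Since $gM=R$, the space $\mathfrak z$ is central, and so $[H,H]\subseteq L$. Since $d/dy$ is surjective on $L$, we have $[D_1,L]=L$. Thus $[H,H]=L$.

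An element of $L$ that is central in $H$ is killed by $d/dy$, so it is represented by some $f\in M$. Then $[g^{-1}y,f]=g^{-1}\delta(f)$ lies in $A$, and (9) gives $f\in R$. Hence $Z(H)=\mathfrak z$. This proves part 2.

**Step 3: the Witt quotient.** Put $\bar R=R/\sigma R$, and note that $\sigma$ divides both $\pi$ and $g$. By Lemma 2(a), every derivation of $A$ maps $R$ into the ideal $\sigma A$. It therefore preserves $\sigma A$ and induces an $\bar R$-linear derivation of $A/\sigma A=\bar R[y]$. Inner derivations induce zero, because this ring is commutative. So we have a Lie homomorphism
$$\phi:H\to\operatorname{Der}_{\bar R}\bar R[y]=\bar R\otimes W,$$
and it kills $\mathfrak z$. Since $[fy^n,y]=-\delta(f)y^n$, formula (5) gives
$$\phi(rg^{-1}y^n)=-\kappa r\,y^n\frac d{dy}.$$
By (9), some $r$ satisfies $\pi r'+\kappa r\equiv1\pmod g$. Hence $\kappa$ is a unit of $\bar R$. So $\phi|_L$ is surjective with kernel $\mathfrak n$, and $\ker\phi=\mathfrak z\oplus\mathfrak n$.

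By the Chinese remainder theorem, $\bar R\otimes W$ is the direct sum of the Lie algebras $K[y]\frac d{dy}$, where $K$ runs over the fields $R/u_iR$. Each of these is simple over $F$. Indeed, repeated bracketing with $\frac d{dy}$ shows that a nonzero ideal contains some $c\frac d{dy}$ with $c\in K^*$. The brackets $[c\frac d{dy},f\frac d{dy}]=c\frac{df}{dy}\frac d{dy}$ then fill the algebra. This proves part 4.

**Step 4: nilpotence.** Let $L_j$ be the image of $\sigma^jB$ in $L$, so that $L_1=\mathfrak n$. Since $\sigma\mid\pi$, formula (5) gives $\delta(\sigma^jM)\subseteq\sigma^jR$. By (6), $[L_i,L_j]\subseteq L_{i+j}$. For large $j$ we have $g\mid\sigma^j$, and then $L_j=0$. So $\mathfrak n$ and $\mathfrak z\oplus\mathfrak n$ are nilpotent.

Conversely, $\phi$ maps a nilpotent ideal of $L$ or of $H$ onto a nilpotent ideal of a direct sum of simple Lie algebras, which must be zero. The ideal therefore lies in $\ker\phi$. This proves part 3. ∎

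## 4. Proof of Theorem B

The center of $A$ is the kernel of $\delta$ on $C=R[z]$, which is $Z=P[z]$.

**Step 1: facts about polynomials.** By Wilson's theorem, the $(p-1)$st derivative of $\sum_{i<p}r_ix^i$, with $r_i\in P$, is $-r_{p-1}$. So a polynomial has zero $(p-1)$st derivative exactly when it is the derivative of a polynomial. Also, $\vartheta$ is $P$-linear and $\vartheta(x^{p-1-i})=-h_i$, so its image is $\bar hP\neq0$. In particular $q$ exists. Since $\vartheta(hr)=h^pr^{(p-1)}$, we obtain
$$R=Pq\oplus\Theta,\qquad\Theta\cap hR=\delta R.\tag{10}$$

Next,
$$h^{p-1}R\cap P=\eta P.\tag{11}$$
The left side is an ideal of $P$ containing $h^p$, so it is generated by $h^p/d$ for some divisor $d\in P$ of $h^p$. Such a quotient lies in $h^{p-1}R$ exactly when $d\mid h$. The generator has least degree, so we may take $d=\varrho$.

Finally, Wilson's theorem gives, for $\lambda\in\overline F$,
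$$\big((x-\lambda)^{-1}\big)^{(p-1)}=-(x-\lambda)^{-p}.\tag{12}$$
Summing over the roots of $h$ with multiplicity gives $(h'/h)^{(p-1)}=-(h'/h)^p$. Since $\vartheta(r)=h^p(r/h)^{(p-1)}$, it follows that $\vartheta(h')=-(h')^p$.

**Step 2: derivations of powers.** Let $D$ be a derivation of an $F$-algebra, let $b$ be an element, and put $T=[\,\cdot\,,b]$. Right multiplication by $b$ is the sum of two commuting operators, $T$ and left multiplication by $b$. Expanding $D(b^n)=\sum_ib^{n-1-i}D(b)b^i$ accordingly gives the classical identities
$$D(b^n)=\sum_{j=1}^n\binom njb^{n-j}\,T^{j-1}(D(b)),\qquad D(b^p)=T^{p-1}(D(b)).\tag{13}$$
Take $b=\partial$ and $D=D_r$ with $r\in R$. This gives
$$D_r(z)=h^p(r/h)^{(p-1)}=\vartheta(r).\tag{14}$$
Take $b=x$ and $D=E$. Then $T^{j-1}(\partial^{p-1})$ equals $(-1)^{j-1}(j-1)!\,\partial^{p-j}$ for $j\le p$, and it is zero for $j>p$. Hence
$$E(f)=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}jf^{(j)}\partial^{p-j}-f^{[p]}\qquad(f\in R).\tag{15}$$
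In particular $E(t)=-1$, and so $E(h^p)=-\frac{d}{dt}(h^p)=-(h')^p$.

**Step 3: the derivation $G$.** By definition, $G$ is a derivation $A\to A_1$ with
$$G(x)=-\eta\partial^{p-1},\qquad G(y)=\eta\big(h'\partial^p-\partial E(h)\big).$$
Substitute (15), and use $\partial f=f\partial+f'$, $h^{(p)}=0$ and $(h^{[p]})'=(h')^{[p]}$. The terms in $\partial^p$ cancel. For $1\le j\le p-2$, the coefficient of $\eta h^{(j+1)}\partial^{p-j}$ is $(-1)^j(\frac1j-\frac1{j+1})$. This proves (1).

Both operators in (1) have order less than $p$ and coefficients divisible by $h^{p-1}$. So they lie in $A=\bigoplus Rh^n\partial^n$, which proves part 1. Moreover, by (14) and Step 1,
$$G(t)=\eta,\qquad G(z)=\frac z\varrho\big(\vartheta(h')+(h')^p\big)=0.\tag{16}$$

**Step 4: the decomposition.** Let $D\in\operatorname{Der}A$. By Lemma 2(b), $(D-\operatorname{ad}b)(x)=c\,e_{p-1}$ for some $b\in B_*$ and $c\in C$. Since $t$ is central in $Q$, formulas (13) and (4) give
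$$D(t)=-h^{p-1}c.$$
This has two consequences. First, derivations preserve the center, so (11) gives $D(t)\in\eta Z$. Hence there is a unique $w\in Z$ with $(D-wG)(t)=0$. Second, a derivation that kills $t$ has $c=0$, so it lies in $D_C\oplus\operatorname{ad}B_*$ by Lemma 2(b). Conversely, $D_C$ and $\operatorname{ad}B_*$ kill $t$.

By (10), $C=Zq\oplus\Theta[z]$. Therefore, as $Z$-modules,
$$\operatorname{Der}A=ZG\oplus ZD_q\oplus D_{\Theta[z]}\oplus\operatorname{ad}B_*.\tag{17}$$
By (14) and (16), $\operatorname{Res}$ kills the last two summands. It sends $G$ and $D_q$ to $\eta\frac d{dt}$ and $\bar h\frac d{dz}$. These are linearly independent over $Z$, and they have the stated bracket because $\eta,\bar h\in P$. So $\ker\operatorname{Res}=D_{\Theta[z]}\oplus\operatorname{ad}B_*$.

This kernel contains $D_\Theta+\operatorname{ad}N$, because $Z$ is central in $A_1$. For the reverse inclusion, note that $B_*\subseteq A_1$, so $B_*\subseteq N$ by Lemma 1. If $r\in\Theta$, then $rh^{p-1}=f'$ for some $f\in R$, by Step 1. For $j\ge1$ the element $a=fh^{-p}z^j$ lies in $A_1$, with $[a,x]=0$ and $[a,y]=-rz^j$. So $D_{rz^j}=-\operatorname{ad}a\in\operatorname{ad}N$. This proves part 2.

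**Step 5: the outer derivations.** Suppose $D_r=\operatorname{ad}a$ on $A$, with $r\in R$ and $a=\sum f_n\partial^n\in A_1$. Then $a$ commutes with $h$, so $r/h=[a,\partial]=-\sum f_n'\partial^n$. Hence $r=-\delta(f_0)$. With (7), this gives
$$D_\Theta\cap\operatorname{ad}N=D_{\delta R}\subseteq\operatorname{Inn}A\subseteq\operatorname{ad}N.\tag{18}$$
By (10), $\Theta/\delta R$ embeds in the finite-dimensional space $R/hR$. Part 3 follows.

Put $\mathcal T=\ker\operatorname{Res}/\operatorname{Inn}A$. By (18),
$$\mathcal T\cong\Theta/\delta R\ \oplus\ \operatorname{ad}N/\operatorname{ad}A$$
as a $P$-module. An element of $A_1$ that centralizes $A$ also commutes with $\partial=yh^{-1}$. So the second summand is $N/(A+Z(A_1))$.

On the other hand, $\delta C=(\delta R)[z]$ and $B_*=\bigoplus_{n=1}^{p-1}M[z]e_n$. So (17) and Lemma 2(c) give (2). This proves part 4.

**Step 6: freeness.** If $g\notin F^*$, then $(R/gR)[z]$ is nonzero and is killed by $h^p\in Z$. By (2), $H$ has torsion and is not free.

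If $g\in F^*$, then $h$ has only simple roots. For $r\in\Theta$, write
$$r/h=s+\sum_\lambda c_\lambda(x-\lambda)^{-1},\qquad s\in R,\quad c_\lambda\in\overline F.$$
By (12), $0=(r/h)^{(p-1)}=s^{(p-1)}-\sum_\lambda c_\lambda(x-\lambda)^{-p}$. So every $c_\lambda$ is zero, and $r\in\Theta\cap hR=\delta R$. Both summands in (2) therefore vanish, and $H=ZG\oplus ZD_q$. This proves part 5. ∎
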